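\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\wt}{\widetilde}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Realizing homomorphisms of fundamental groups of planar continua by bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Kent's theorem that, after a change of base point, a continuous map induces any given homomorphism from the fundamental group of a planar Peano continuum to that of a planar or one-dimensional Peano continuum.

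The argument repeatedly cuts the codomain in two and finds a fixed vertex in the tree associated with each cut. It treats planar and one-dimensional spaces together and does not use the earlier theorems of Eda and of Conner and Kent.
\end{abstract}

\section{Introduction}

A homomorphism between the fundamental groups of two graphs can be realized by a map, one edge at a time. When the domain has arbitrarily small essential loops there is an obstruction: a continuous map must send small loops to small loops, and an abstract homomorphism has no evident reason to do so. Eda discovered that for one-dimensional spaces a change of base point always removes this obstruction. He treated homomorphisms from the Hawaiian earring group in \cite{eda02} and proved the following in \cite{eda10}.

\medskip
\textbf{Theorem A} \emph{Each homomorphism from the fundamental group of a one-dimensional Peano continuum to that of a one-dimensional metric space is the composition of an induced homomorphism and a change of base point.}
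\medskip

Dorfer, Thuswaldner and Winkler gave a combinatorial proof of the earring case \cite{dtw}. Conner and Kent extended Theorem A to codomains which are planar Peano continua \cite{ck}. They collapse segments in two directions, apply Eda's earring theorem to the two one-dimensional quotients, and reconcile the resulting paths by an analysis of cancellation. Kent then allowed planar domains, by applying these results to a one-dimensional subcontinuum and filling in squares \cite{kent}. His last step is brief, but it rests on the whole of this chain. We replace the chain by one argument, which gives the following form of his theorem.

\medskip
\textbf{Theorem \ref{main}} \emph{Let $X$ be a Peano continuum of dimension at most two, for instance a planar one, and let $Y$ be a planar or one-dimensional continuum. For each homomorphism $\phi:\pi_1(X,x_0)\to\pi_1(Y,y_0)$ there are a continuous map $f:X\to Y$ and a path $\alpha$ from $y_0$ to $f(x_0)$ such that $f_*=\widehat\alpha\circ\phi$. If the image of $\phi$ is uncountable, this equation determines $\alpha$ up to homotopy rel endpoints.}
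\medskip

Here $\widehat\alpha[\gamma]=[\overline\alpha\gamma\alpha]$. The uniqueness necessarily refers to a given $f$. For example, attach an arc to the Hawaiian earring and put the base point at its free end. Both the identity map and the collapse of the arc realize the identity homomorphism, with different paths.

\subsection*{Bisection}

Put $Y$ in a Euclidean box and cover the box by two smaller overlapping ones. As in van Kampen's theorem, $\pi_1(Y)$ then acts on a tree. We show that the images of all sufficiently small loops at a point $x\in X$ fix a common vertex, so that they can be conjugated together into one of the smaller boxes. Repeating the cut gives boxes shrinking to a point. If $\phi$ is nontrivial on arbitrarily small loops at $x$, this point is $f(x)$. Elsewhere $f$ is defined by a partition of unity.

No reduced paths, infinite words or shape theory are needed. The proof assumes only textbook material: elementary dimension theory, the Baire category theorem, the unicoherence of a ball, and basic facts about automorphisms of trees.

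Several ingredients have a history. Defining $f$ first at the points where $\phi$ is locally nontrivial is Eda's plan \cite{eda02,eda10}. Lemma \ref{cut} is a version of the cutting arguments in \cite{ccz,fz05,ck}. The path space is the generalized universal cover of Fischer and Zastrow \cite{fz07}, and Brazas and Fischer showed that unique path lifting follows from the existence of small null homotopies \cite[Theorem 6.9]{bf}. The nested equations in Lemma \ref{fixed} go back to Higman \cite{higman} and Dudley \cite{dudley}, and Bogopolski and Corson proved related results for general acylindrical actions \cite{bc}. The final extension is modelled on Dugundji's \cite{dugundji}. We prove everything that we need from these sources.

As an application, one further citation removes the restriction on the dimension of $X$ (Corollary \ref{all}).

\section{Two-dimensional to one-dimensional or planar}

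Write $I=[0,1]$ and let $\mathbb D^n$ be the closed Euclidean unit ball. Homotopies of paths are rel endpoints, and the diameter of a map is that of its image. Unless stated otherwise, $\mathbb R^d$ has the maximum norm. A \emph{box} is a product of $d$ bounded open intervals. It is the intersection of $2d$ open half-spaces, whose boundary hyperplanes are its \emph{walls}. A compact set of diameter less than $\epsilon$ lies in a box of diameter less than $\epsilon$.

\begin{defn}
A set $Z\subset\mathbb R^d$ is \emph{sliceable} if every continuum in $Z$ on which some coordinate is constant is convex.
\end{defn}

Planar sets are sliceable, as are subsets of sliceable sets. The usual proof of the Menger--N\"obeling theorem supplies the other examples.

\begin{lem}\label{embed}
A one-dimensional continuum $Y$ is homeomorphic to a sliceable subset of $\mathbb R^3$.
\end{lem}

\begin{proof}
Let $O_k$ be the set of maps $j:Y\to\mathbb R^3$ such that every fibre of $j$, and every continuum on which a coordinate of $j$ is constant, has diameter less than $1/k$. Taking Hausdorff limits shows that the complement of $O_k$ is closed in the uniform metric.

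Any map $Y\to\mathbb R^3$ is approximated by a composition $Y\to N\to\mathbb R^3$, where the graph $N$ is the nerve of a fine cover and the second map is linear on edges. By general position we may take the second map to be an embedding with no coordinate constant on an edge. Coordinate level sets in $N$ are then finite, so the composition lies in $O_k$. By Baire's theorem some $j$ lies in every $O_k$. It is an embedding, and no coordinate of it is constant on a nondegenerate continuum.
\end{proof}

\begin{lem}\label{cut}
Let $Z$ be sliceable and let $B$ be a box.
\begin{enumerate}[(a)]
\item For $n\ge2$, a map $\partial\mathbb D^n\to Z\cap B$ which extends over $\mathbb D^n$ in $Z$ also extends in $Z\cap B$.
\item Suppose that $\gamma\simeq p\gamma'\overline p$ in $Z$, where the loop $\gamma$ lies in $B$ and is essential in $Z$, and the loop $\gamma'$ misses the walls of $B$. Then $p$ is homotopic in $Z$ to a path in $Z\cap B$.
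\end{enumerate}
\end{lem}

\begin{proof}
It suffices to prove both parts with $B$ replaced by an open coordinate half-space $H$. We can then pass from $Z$ to $Z\cap H$ and treat the remaining half-spaces in turn. In (b), the new $p$ and the loop $\gamma'$ lie in $H$, and the relation $\gamma\simeq p\gamma'\overline p$ holds in $Z\cap H$ by (a).

Let $h:\mathbb D^n\to\mathbb R^d$ be a map with $h(\partial\mathbb D^n)\subset H$, and let $C$ be the component of $h^{-1}(H)$ containing $\partial\mathbb D^n$. We claim:
\begin{equation}\label{claim}
\text{if $h(\cl C)\subset Z$, then $h|_{\partial\mathbb D^n}$ extends to a map $\mathbb D^n\to Z\cap\cl H$.}
\end{equation}
Let $\Omega$ be a component of $\mathbb D^n\setminus\cl C$. Both $\cl\Omega$ and $\mathbb D^n\setminus\Omega$ are continua, so their intersection $\partial\Omega$ is connected by unicoherence. It lies in $(\cl C)\setminus C$, so $h(\partial\Omega)$ is a continuum in $Z\cap\partial H$ and hence is convex. Put $h'=h$ on $\cl C$, and for $z\in\Omega$ let $h'(z)$ be the point of $h(\partial\Omega)$ nearest to $h(z)$ in the Euclidean norm. Then $h'$ is continuous on each open set $\Omega$. If $z\in\Omega$ and $z_0\in\cl C$, the segment $[z,z_0]$ contains a point $z'\in\partial\Omega$, and $\|h'(z)-h(z)\|_2\le\|h(z')-h(z)\|_2$. Thus $h'$ is also continuous at $z_0$, which proves \eqref{claim}.

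For (a), apply \eqref{claim} to a slightly smaller half-space.

For (b), the homotopy gives a map $h$ into $Z$ from an annulus in $\mathbb D^2$. It is $\gamma$ on the outer circle $\partial\mathbb D^2$, $\gamma'$ on the inner circle, and $p$ on a radial segment. Extend it to a map $\mathbb D^2\to\mathbb R^d$. If $C$ missed the inner circle, then $\cl C$ would lie in the annulus and $\gamma$ would be null homotopic in $Z$ by \eqref{claim}. So the relatively open connected set $C$ contains a path $q$ in the annulus from the outer base point to the inner circle. Now $\gamma'$ meets $H$ and misses $\partial H$, so it lies in $H$. Continue $q$ around the inner circle until it is homotopic in the annulus to the radial segment. Then $h\circ q$ is the required path.
\end{proof}

For a pointed metric space $Z$, let $\wt Z$ be the set of homotopy classes of paths starting at the base point, and let $e:\wt Z\to Z$ be the endpoint map. We write $a\cdot p$ for the class $a$ followed by the path $p$, and give $\wt Z$ the pseudometric
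\[
\rho(a,a')=\inf\{\diam p\mid a'=a\cdot p\}.
\]
The fundamental group acts freely on the left by isometries, and its orbits are the fibres of $e$. The map $e$ is $1$-Lipschitz, and it is open if $Z$ is locally path connected. A map $h$ from a compact convex set to $Z$ has a continuous \emph{standard lift} $z\mapsto a\cdot h|_{[z_0,z]}$ through each point $a$ over $h(z_0)$.

From now on $Y$ is a sliceable continuum with base point $y_0$.

\begin{lem}\label{lift}
Every path $c:I\to\wt Y$ satisfies $c(1)=c(0)\cdot(e\circ c)$. Consequently every path in $\wt Y$ is a standard lift, and $\rho$ is a metric on $\wt Y$.
\end{lem}

\begin{proof}
Choose $\epsilon_n$ decreasing to $0$ so that $\diam c(J)<\epsilon_n$ for each dyadic interval $J=[s,t]$ of length $2^{-n}$. Let $p_n:I\to Y$ be a path such that, for each such $J$, we have $c(s)\cdot p_n|_J=c(t)$ and $\diam p_n|_J<\epsilon_n$. The paths $p_n|_J$ and $p_{n+1}|_J$ are homotopic and lie in a box of diameter less than $3\epsilon_n$. By Lemma \ref{cut}(a) they are homotopic within this box. So there is a homotopy from $p_n$ to $p_{n+1}$ through paths uniformly within $4\epsilon_n$ of $e\circ c$. Running these homotopies in succession gives $p_0\simeq e\circ c$, which is the first assertion.

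If $\rho(b,b')=0$, then a function $c$ which jumps from $b$ to $b'$ is continuous and $e\circ c$ is constant. Hence $b=b'$.
\end{proof}

\begin{defn}
A \emph{sheet} over a box $B$ is a path component of $e^{-1}(B)\subset\wt Y$. Sheets over different boxes are regarded as different.
\end{defn}

By Lemma \ref{lift}, $b$ and $b'$ lie in the same sheet over $B$ exactly when $b'=b\cdot p$ for a path $p$ in $Y\cap B$. So sheets over $B$ are open and have diameter at most $\diam B$. They are also simply connected: a loop in a sheet projects to a null homotopic loop, this bounds a disc in $Y\cap B$ by Lemma \ref{cut}(a), and the disc lifts. The space $\wt Y$ is itself a sheet over any box containing $Y$.

\begin{lem}\label{rigid}
Let $g\in\pi_1(Y,y_0)$ be nontrivial.
\begin{enumerate}[(a)]
\item Over each box, $g$ preserves at most one sheet.
\item If $\rho(b,gb)<\epsilon$ and $\rho(b',gb')<\epsilon$, then $\rho(b,b')\le4\epsilon$.
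\end{enumerate}
\end{lem}

\begin{proof}
If $gb=b\cdot\gamma$, $gb'=b'\cdot\gamma'$ and $b'=b\cdot p$, then $\gamma$ is essential and $\gamma\simeq p\gamma'\overline p$. For (a), suppose that $g$ preserves the sheets of $b$ and $b'$ over $B$. Choose $\gamma$ and $\gamma'$ in $B$ and apply Lemma \ref{cut}(b).

For (b), choose $\gamma$ and $\gamma'$ of diameter less than $\epsilon$. In each of the $2d$ coordinate directions, $\gamma'$ misses one of the two hyperplanes at distances $\epsilon$ and $2\epsilon$ from $e(b)$. The hyperplanes so chosen are the walls of a box of diameter at most $4\epsilon$ containing $\gamma$, and Lemma \ref{cut}(b) applies again.
\end{proof}

Let $S$ be a sheet over $B$. Replacing a longest side of $B$ by its first two thirds and by its last two thirds gives boxes $B'$ and $B''$ with union $B$. The sheets over $B'$ and $B''$ which are contained in $S$ form an open cover of $S$. Let $T(S)$ be its nerve. This is a bipartite graph, whose vertices we colour by their boxes. The stabilizer of $S$ in $\pi_1(Y,y_0)$ acts on $T(S)$ and preserves colours.

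\begin{lem}\label{tree}
The graph $T(S)$ is a tree.
\end{lem}

\begin{proof}
It is connected because $S$ is. A partition of unity subordinate to $\{B',B''\}$ defines a map $\theta:S\to T(S)$ which sends each member of the cover into the star of the corresponding vertex. Given a cycle of vertices $S_i$, $i\in\mathbb Z/n$, choose $b_i\in S_i\cap S_{i+1}$ and join $b_{i-1}$ to $b_i$ within $S_i$. Stars are simply connected, so $\theta$ sends the resulting loop to one freely homotopic to the cycle. Since $S$ is simply connected, the cycle is null homotopic.
\end{proof}

\begin{lem}\label{limit}
Let $S_0=\wt Y$, let $S_{n+1}$ be a vertex of $T(S_n)$ for each $n$, and let $B_n$ be the box of $S_n$. Then $\diam B_n\to0$, and there is $b\in\wt Y$ such that $\rho(b,gb)\le3\diam B_n$ whenever $gS_n=S_n$.
\end{lem}

\begin{proof}
Every $d$ cuts multiply the diameter by at most $2/3$. Choose $b_n\in S_n$ and paths $q_n$ in $Y\cap B_n$ with $b_{n+1}=b_n\cdot q_n$. As $Y$ is compact, the infinite concatenation $q_0q_1\cdots$ is a path in $Y$, ending at the point of $\bigcap\cl B_n$. The class $b=b_0\cdot q_0q_1\cdots$ satisfies $\rho(b,b_n)\le\diam B_n$. If $gS_n=S_n$, then also $\rho(b_n,gb_n)\le\diam B_n$.
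\end{proof}

It follows that $\pi_1(Y,y_0)$ is torsion free. Indeed, a colour preserving tree automorphism of finite order fixes a vertex. So an element $g$ of finite order preserves every term of some sequence $S_n$ as above, whence $gb=b$ and $g=1$.

We recall two facts about automorphisms of a tree which invert no edge; see \cite[\S I.6]{serre}. Fix a vertex $o$ and put $|w|=\dist(o,wo)$.
\begin{enumerate}
\item[(T1)] Either $w$ is \emph{elliptic}: it fixes a nonempty subtree $\Fix w$, and $|w|=2\dist(o,\Fix w)$. Or $w$ is \emph{hyperbolic}: it translates a unique line $L$, its axis, by some $l\ge1$, and $|w^m|=ml+2\dist(o,L)$ for $m\ge1$.
\item[(T2)] Let $u$ and $v$ be elliptic with disjoint fixed trees, and let $[P,Q]$ be the shortest segment from $\Fix u$ to $\Fix v$. Then $uv$ is hyperbolic. Its axis contains the segment from $v^{-1}P$ to $uv(v^{-1}P)=P$, and $Q$ is the midpoint of this segment.
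\end{enumerate}
The next lemma is the heart of the proof.

\begin{lem}\label{fixed}
Let $\Gamma_1\supset\Gamma_2\supset\cdots$ be subgroups of the stabilizer of a sheet $S$. Suppose that for all sequences of elements $g_k\in\Gamma_k$ and integers $m_k\ge1$ there are $w_k\in\Gamma_k$ with
\begin{equation}\label{nested}
w_k=g_k\,w_{k+1}^{m_k}\qquad\text{for all }k.
\end{equation}
Then some $\Gamma_k$ fixes a vertex of $T(S)$.
\end{lem}

\begin{proof}
By Lemma \ref{rigid}(a), a nontrivial element fixes at most one vertex of each colour, so its fixed tree has diameter at most $1$. Since there is no torsion and $\Fix w\subset\Fix w^m$, (T1) gives $|w|\le|w^m|+2$ for all $w\in\Gamma_1$ and $m\ge1$.

Suppose that each $\Gamma_k$ contains a hyperbolic element $h_k$. Solve \eqref{nested} with
\[
g_k=h_k^2,\qquad m_k=k+\sum_{i\le k}\bigl(2|h_i|+2\bigr).
\]
Then $|w_{k+1}|-2\le|w_{k+1}^{m_k}|\le|w_k|+2|h_k|$, and by induction $|w_{k+1}^{m_k}|\le|w_1|+m_k-k$. For $k>|w_1|$ this is less than $m_k$, so $w_{k+1}$ is elliptic. Thus for large $k$ the hyperbolic element $h=h_k$ satisfies $h^2=uv$, where $u=w_k$ and $v=w_{k+1}^{-m_k}$ are elliptic.

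The fixed trees of $u$ and $v$ are disjoint, because $h^2$ is hyperbolic. Take $P$ and $Q$ as in (T2). Since $h$ translates the same axis as $uv$ by half as much, $hv^{-1}P=Q$ and $hQ=P$. So $hv^{-1}$ interchanges $P$ and $Q$, which are distinct vertices of the same colour. Its square fixes both and is therefore trivial. This contradicts the absence of torsion.

Hence some $\Gamma_k$ consists of elliptic elements. By (T2) their fixed trees meet pairwise, so any finitely many have a common vertex by the Helly property of subtrees. The fixed tree of each nontrivial element is finite, so they all have a common vertex.
\end{proof}

Now fix a Peano continuum $X$ and a nontrivial homomorphism $\phi:\pi_1(X,x_0)\to\pi_1(Y,y_0)$. A map $F$ from an invariant subset of $\wt X$ to $\wt Y$ is \emph{equivariant} if $F(ga)=\phi(g)F(a)$ for all $g$ and $a$.

\begin{defn}
A point $b\in\wt Y$ is a \emph{target} of $a\in\wt X$ if for each $\epsilon>0$ there is $\delta>0$ such that, for all $g\in\pi_1(X,x_0)$, $\rho(a,ga)<\delta$ implies $\rho(b,\phi(g)b)<\epsilon$.
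\end{defn}

\begin{prop}\label{target}
Every $a\in\wt X$ has a target.
\end{prop}

\begin{proof}
Let $N_k$ be the closed ball of radius $1/k$ about $x=e(a)$. Let $G_k$ be the group of all $g$ such that $ga=a\cdot\gamma$ for a loop $\gamma$ in $N_k$, and put $\Gamma_k=\phi(G_k)$.

Given loops $\gamma_k$ at $x$ in $N_k$ and integers $m_k\ge1$, let $\omega_{n,n}$ be the constant loop at $x$. For $k<n$ put $\omega_{k,n}=\gamma_k\,\omega_{k+1,n}^{m_k}$, giving equal time to the $m_k+1$ factors. For $n'>n$, the loops $\omega_{k,n}$ and $\omega_{k,n'}$ differ only where the first equals $x$ and the second lies in $N_n$. So $\omega_{k,n}$ converges uniformly to a loop $\omega_k$ in $N_k$, and $\omega_k=\gamma_k\,\omega_{k+1}^{m_k}$. Hence \eqref{nested} is always solvable in the sequence $(G_k)$, and therefore in $(\Gamma_k)$ and in each of its tails.

Starting from $S_0=\wt Y$ and applying Lemma \ref{fixed} repeatedly, we obtain sheets $S_n$ as in Lemma \ref{limit}, each preserved by some $\Gamma_k$. Since $\rho(a,ga)<1/k$ implies $g\in G_k$, the point $b$ of that lemma is a target of $a$.
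\end{proof}

The function $a\mapsto\inf\{\rho(a,ga)\mid\phi(g)\ne1\}$ is $2$-Lipschitz and is constant on the fibres of the open map $e$. It therefore defines a continuous function $r$ on $X$. Let $W$ be the closed set $r^{-1}(0)$.

\begin{lem}\label{wild}
Each $a\in e^{-1}(W)$ has exactly one target $F(a)$, and $F:e^{-1}(W)\to\wt Y$ is continuous and equivariant.
\end{lem}

\begin{proof}
Let $b$ be a target of $a$, let $\epsilon>0$, and take $\delta$ from the definition. Suppose that $a'\in e^{-1}(W)$ has a target $b'$ and that $\rho(a,a')<\delta/3$. Since $r(e(a'))=0$, there is $g$ with $\phi(g)\ne1$, $\rho(a',ga')<\delta/3$ and $\rho(b',\phi(g)b')<\epsilon$. Then $\rho(a,ga)<\delta$, so $\rho(b,\phi(g)b)<\epsilon$. Lemma \ref{rigid}(b) gives $\rho(b,b')\le4\epsilon$. This proves uniqueness (take $a'=a$) and continuity. Equivariance holds because $\phi(h)b$ is a target of $ha$ for each $h\in\pi_1(X,x_0)$.
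\end{proof}

To extend $F$ we need a substitute for convex combinations in $\wt Y$. Let $\Delta^n$ be the standard simplex.

\begin{lem}\label{simplex}
One can assign to each tuple $\mathbf b=(b_0,\dots,b_n)$ in $\wt Y$ with $n\le2$ a continuous map $\sigma_{\mathbf b}:\Delta^n\to\wt Y$ with vertices $b_0,\dots,b_n$, so that the faces of $\sigma_{\mathbf b}$ are the maps assigned to the subtuples, $\sigma_{g\mathbf b}=g\sigma_{\mathbf b}$ for $g\in\pi_1(Y,y_0)$, and $\diam\sigma_{\mathbf b}\le5\diam\{b_0,\dots,b_n\}$.
\end{lem}

\begin{proof}
Assign constant maps to constant tuples. Otherwise put $s=\diam\{b_i\}$, and let $B_{\mathbf b}$ be the smallest box containing the open balls of radius $2s$ about the points $e(b_i)$. It has diameter at most $5s$ and contains the box of each nonconstant subtuple.

We construct $\sigma_{\mathbf b}$ in a sheet over $B_{\mathbf b}$, by induction on $n$. As the action is free, it is enough to treat one tuple in each orbit and translate. For $n=1$, the points $b_0$ and $b_1$ lie in one sheet by the definition of $\rho$, and we join them there. For $n=2$, the three faces form a loop over $B_{\mathbf b}$. It lies in one sheet, where it bounds a disc.
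\end{proof}

\begin{thm}\label{main}
Let $X$ be a Peano continuum of dimension at most two, for instance a planar one, and let $Y$ be a planar or one-dimensional continuum. For each homomorphism $\phi:\pi_1(X,x_0)\to\pi_1(Y,y_0)$ there are a continuous map $f:X\to Y$ and a path $\alpha$ from $y_0$ to $f(x_0)$ such that $f_*=\widehat\alpha\circ\phi$. If the image of $\phi$ is uncountable, this equation determines $\alpha$ up to homotopy rel endpoints.
\end{thm}

\begin{proof}
We may assume that $\phi$ is nontrivial and, by Lemma \ref{embed}, that $Y$ is sliceable. We first extend the map of Lemma \ref{wild} to a continuous equivariant map $F:\wt X\to\wt Y$.

If $x_0\notin W$, put $F=\phi$ on $e^{-1}(x_0)=\pi_1(X,x_0)$. This is locally constant, since $r(x_0)>0$. In either case $F$ is now continuous and equivariant over the nonempty closed set $A=W\cup\{x_0\}$.

For $z\in X\setminus A$, let $\ell(z)>0$ be the infimum of the diameters of paths from $z$ to $A$, and choose such a path $\tau_z$ of diameter less than $2\ell(z)$. Choose a path connected open neighborhood $U_z\subset X\setminus A$ of $z$ of diameter less than $\min\{r(z),\ell(z)/2\}$. For $a\in e^{-1}(U_z)$ put
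\[
F_z(a)=F(a\cdot p\cdot\tau_z),
\]
where $p$ is a path in $U_z$ from $e(a)$ to $z$. Since $\diam U_z<r(z)$, another choice of $p$ moves $a\cdot p$ by an element of $\ker\phi$. So $F_z$ is well defined, equivariant and locally constant. For any $a_0\in e^{-1}(A)$ we have $\ell(z)\le\ell(z)/2+\rho(a,a_0)$, and therefore
\begin{equation}\label{near}
\rho(a\cdot p\cdot\tau_z,\,a_0)\le\tfrac52\ell(z)+\rho(a,a_0)\le6\rho(a,a_0).
\end{equation}

Since $\dim(X\setminus A)\le2$, there is a locally finite partition of unity $\lambda_1,\lambda_2,\dots$ on $X\setminus A$ such that the support of $\lambda_i$ lies in some $U_{z_i}$ and no point lies in more than three supports. Write $F_i=F_{z_i}$. Given $a$ with $x=e(a)\notin A$, let $i_0<\dots<i_n$ index the supports containing $x$, and put
\[
F(a)=\sigma_{(F_{i_0}(a),\dots,F_{i_n}(a))}\bigl(\lambda_{i_0}(x),\dots,\lambda_{i_n}(x)\bigr).
\]
This is equivariant. By local finiteness and the condition on faces, the formula remains valid near $a$ with the same indices, so $F$ is continuous at $a$. As $a$ tends to a point $a_0\in e^{-1}(A)$, all the vertices $F_{i_j}(a)$ tend to $F(a_0)$ by \eqref{near}. The diameter bound in Lemma \ref{simplex} then gives $F(a)\to F(a_0)$. Thus $F$ is continuous on $\wt X$.

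By equivariance there is a function $f:X\to Y$ with $f\circ e=e\circ F$, and it is continuous because $e:\wt X\to X$ is open and onto. Let $[\alpha]$ be the value of $F$ at the class of the constant path. For a loop $\beta$ at $x_0$, the path $t\mapsto F([\beta|_{[0,t]}])$ runs from $[\alpha]$ to $\phi([\beta])[\alpha]$ and lies over $f\circ\beta$. By Lemma \ref{lift},
\[
\phi([\beta])[\alpha]=[\alpha]\cdot(f\circ\beta),
\]
which says that $f_*=\widehat\alpha\circ\phi$.

For uniqueness, let $(f,\alpha)$ be any pair satisfying this equation. The map $[q]\mapsto[\alpha]\cdot(f\circ q)$ from $\wt X$ to $\wt Y$ is continuous and equivariant, so it sends each point to one of its targets. If $W\neq\emptyset$, take a path $q$ from $x_0$ to $W$. Lemma \ref{wild} gives $[\alpha]\cdot(f\circ q)=F([q])$, so $f$ determines $[\alpha]$. (If $x_0\in W$, then $[\alpha]$ is even independent of $f$.)

It remains to show that $\phi$ has countable image when $W=\emptyset$. In that case $r$ has a positive minimum $r_0$. Cover $X$ by finitely many path connected open sets of diameter less than $r_0/2$. Each loop at $x_0$ is a concatenation $\beta_1\cdots\beta_m$ with $\beta_j$ in a member $V_j$ of the cover. If $\beta'_1\cdots\beta'_m$ follows the same sequence of sets, join the ends of $\beta_j$ and $\beta'_j$ within $V_j$ for each $j<m$. This shows that the two loops differ by a product of conjugates of loops of diameter less than $r_0$, so they have the same image under $\phi$. There are only countably many sequences $V_1,\dots,V_m$.
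\end{proof}

\section*{Applications}

Taking $X$ to be one-dimensional recovers the theorem of Conner and Kent, and Theorem A when the codomain is a continuum. To go further we use the theorem that $\pi_n(Y)=0$ for all $n\ge2$ when $Y$ is a one-dimensional separable metric space \cite{cf} or a subset of the plane \cite{ccz}.

\begin{cor}\label{all}
Theorem \ref{main} holds for every Peano continuum $X$.
\end{cor}

\begin{proof}
The dimension of $X$ served only to bound $n$ in Lemma \ref{simplex}, so it suffices to continue the induction there for $n\ge3$. The faces define a map of $\partial\Delta^n$ into one sheet over $B_{\mathbf b}$. Its projection extends over $\Delta^n$ in $Y$ by the theorem just quoted, and hence in $Y\cap B_{\mathbf b}$ by Lemma \ref{cut}(a). The standard lift of this extension through $b_0$ agrees with the given map on $\partial\Delta^n$ by Lemma \ref{lift}.
\end{proof}

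A special case was recently proved by Call, Kennedy, Kent and Starr \cite[Theorem 2]{ckks}. There $Y$ is the Hawaiian earring, $X$ is obtained by attaching a null sequence of circles to a simply connected, locally simply connected Peano continuum, and $W$ is the whole of that continuum.

\end{document}
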